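\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

{\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\core}{\mathrm{core}}
\newcommand{\height}{\mathrm{ht}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\des}{\mathrm{des}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}

\title[A cancellation-free Murnaghan--Nakayama rule]{A cancellation-free Murnaghan--Nakayama rule for $K$-$k$-Schur functions}
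\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a closed formula for every coefficient in the product of a power sum and a $K$-$k$-Schur function. Its top degree part is the Murnaghan--Nakayama rule for $k$-Schur functions of Bandlow, Schilling and Zabrocki, with their ribbon condition removed, as their computations had suggested. The proof rests on a product formula in the affine $0$-Hecke algebra. The same formula gives a rule for closed $K$-$k$-Schur functions, and a rule for multiplying by coroot translations in the equivariant $K$-homology of the affine Grassmannian.
\end{abstract}

\maketitle

\section{Introduction}

Multiplying a Schur function by a power sum adds a border strip to its shape:
\[
 p_r s_\la=\sum_\mu(-1)^{\height(\mu/\la)}s_\mu ,
\]
where $\mu/\la$ runs over the connected skew shapes of size $r$ with no $2\times2$ square. This is the Murnaghan--Nakayama rule. Throughout, the height $\height$ of a skew shape is its number of pairs of vertically adjacent cells.

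Building on work of Fomin and Greene~\cite{FG} and Lam~\cite{Lam}, Bandlow, Schilling and Zabrocki~\cite[Theorem 1.2]{BSZ} extended the rule to the $k$-Schur functions $s^{(k)}_\la$ of Lapointe and Morse~\cite{LM07}. These are indexed by $k$-bounded partitions and form a basis of $\Lambda_{(k)}=\ZZ[h_1,\dots,h_k]$, a ring that contains $p_r$ exactly when $r\le k$. The border strips are replaced by \emph{$k$-ribbons}, which are defined by five conditions. One of them, the ribbon condition, forbids $2\times 2$ squares in the skew of the associated $(k+1)$-cores. On the basis of computations for $k,r\le 11$ and $|\la|\le12$, it is suggested in~\cite[Section 5]{BSZ} that this condition follows from the other four.

The $k$-Schur function $s_\la^{(k)}$ is the top degree component of the $K$-$k$-Schur function $g^{(k)}_\la$, which represents a Schubert class in the $K$-homology of the affine Grassmannian~\cite{LSS,Morse}. Nguyen~\cite{Nguyen} carried the method of~\cite{BSZ} over to these functions. In his rule each coefficient is an alternating, weighted count of words (see also Remark~\ref{rem:nguyen}). Recently Hiep and Thuy~\cite{HT} found a closed formula in the limit $k\to\infty$, where $g_\la^{(k)}$ becomes a dual stable Grothendieck function.

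In this paper we give a closed formula for every $k$, and we prove that the ribbon condition is redundant.

Let $\core(\la)$ be the $(k+1)$-core of a $k$-bounded partition $\la$, and let $\la^{(k)}$ be its $k$-conjugate (see Section~\ref{ss:cores}). For $k$-bounded partitions $\la\subseteq\mu$ put
\[
 N=|\mu/\la|,\qquad \theta=\core(\mu)/\core(\la).
\]
Let $S\subseteq\ZZ/(k+1)\ZZ$ be the set of residues of the cells of $\theta$. Let $i_1,\dots,i_c$ be the residues $i\notin S$ with $i+1\in S$. Thus $c$ counts the maximal cyclic intervals of $S$ when $S$ is a proper subset, and $c=1$ is the $k$-connectedness of~\cite{BSZ}.

\begin{definition}\label{def:broken}
The skew $\mu/\la$ of two $k$-bounded partitions is a \emph{broken $k$-ribbon} if
\begin{enumerate}
\item (containment condition) $\la\subseteq\mu$ and $\la^{(k)}\subseteq\mu^{(k)}$;
\item (height condition) $\height(\mu/\la)+\height(\mu^{(k)}/\la^{(k)})=N-c$.
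\end{enumerate}
\end{definition}

We need two statistics. An \emph{$i$-corner} is a removable corner of $\core(\la)$ of residue $i$. In French notation, call it \emph{covered} if the cell directly above it lies in $\theta$, and \emph{flanked} if the cell directly to its right does. Write $[\mathcal X]=1$ if the statement $\mathcal X$ is true and $[\mathcal X]=0$ otherwise. If there is no $i$-corner, put $\eps_i=\delta_i=0$. Otherwise, for $i\notin S$ put
\begin{align*}
 \delta_i&=[\text{all $i$-corners are covered}]-[\text{all are flanked}],\\
 \eps_i&=[\text{all $i$-corners are covered}]+[\text{all are flanked}]-[\text{each is covered or flanked}],
\end{align*}
and for $i\in S$ put
\begin{align*}
 \delta_i={}&[\text{some $i$-corner has smaller content than all cells of residue $i$ in $\theta$}]\\
 &-[\text{some $i$-corner has larger content than all cells of residue $i$ in $\theta$}].
\end{align*}
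Finally, set
\begin{equation}\label{e:stats}
 \delta=\sum_i\delta_i,\qquad \eps=\sum_{j=1}^c\ \prod_{l\ne j}\eps_{i_l}.
\end{equation}
In particular $\eps=1$ when $c=1$. We use $\binom aj=a(a-1)\cdots(a-j+1)/j!$ for $j\ge0$, and $\binom aj=0$ for $j<0$.

\begin{theorem}\label{thm:main}
Let $1\le r\le k$, let $\la$ be $k$-bounded, and let $d(\la)$ be the number of distinct residues of removable corners of $\core(\la)$. Then
\[
 p_r\,g^{(k)}_\la=-d(\la)\,g^{(k)}_\la+\sum_\mu(-1)^{\height(\mu/\la)}\,\eps\,
 \binom{r-N+\height(\mu/\la)+\delta}{r-N-c+1}\,g^{(k)}_\mu ,
\]
where $\mu/\la$ runs over the broken $k$-ribbons with $1\le N\le r$.
\end{theorem}

Each $\mu$ occurs once in this sum. In top degree we have $N=r$, which forces $c=1$. This gives the following strengthening of the main theorem of~\cite{BSZ}.

\begin{corollary}\label{cor:kschur}
For $1\le r\le k$ we have $p_rs^{(k)}_\la=\sum_\mu(-1)^{\height(\mu/\la)}s^{(k)}_\mu$, summed over the $k$-bounded $\mu$ such that $\la\subseteq\mu$, $\la^{(k)}\subseteq\mu^{(k)}$, $|\mu/\la|=r$, $\theta$ is $k$-connected, and $\height(\mu/\la)+\height(\mu^{(k)}/\la^{(k)})=r-1$.
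\end{corollary}

The ribbon condition disappears because of an inequality that holds for skews of every size.

\begin{theorem}\label{thm:euler}
If $\la\subseteq\mu$ and $\la^{(k)}\subseteq\mu^{(k)}$, then
\[
 \height(\mu/\la)+\height(\mu^{(k)}/\la^{(k)})\ge N-c .
\]
Equality holds if and only if $\la$ is below $\mu$ in the weak order and $\theta$ contains no $2\times2$ square. In particular, condition $(2)$ of \cite[Definition 1.1]{BSZ} follows from conditions $(0)$, $(1)$, $(3)$ and $(4)$ there.
\end{theorem}

\begin{example}\label{ex:main}
For $k=3$, omitting superscripts,
\begin{align*}
 p_3\,g_{21}={}&g_{321}-g_{3111}-g_{222}-g_{2211}+g_{21111}\\
 &+g_{311}+2g_{221}-2g_{2111}+g_{22}+g_{211}-2g_{21}.
\end{align*}
For $\mu=(2,2,1)$ we have $\theta=(3,2,1)/(2,1)$ and $S=\{0,2\}$. Both corners of $(2,1)$ are covered and flanked, so $\eps=\eps_1+\eps_3=2$.

Next take $\la=(2,1,1)$ and $\mu=(3,1,1,1)$, so that $\theta=(4,1,1,1)/(3,1,1)$. One $2$-corner is only covered and the other is only flanked. Hence $\eps_2=-1$, while $\eps_0=0$. So $g_{3111}$ has coefficient $-1$ in $p_3\,g_{211}$, although the height is $0$.
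\end{example}

Neither phenomenon in this example occurs for large $k$. In that case $\eps\in\{0,1\}$, and Theorem~\ref{thm:main} becomes the rule of~\cite{HT}. Our proof shares its plan with the first proof in~\cite{HT}: compose the row and column Pieri rules, factor the result, and differentiate. The factorization there is over the rows of a partition. Ours is over the positions of an affine permutation, and it holds for all affine permutations, Grassmannian or not.

Section~\ref{s:notation} fixes notation. Section~\ref{s:perm} proves the product formula and deduces a Murnaghan--Nakayama rule in terms of affine permutations. Section~\ref{s:equiv} translates it to shapes and proves Theorems~\ref{thm:main} and~\ref{thm:euler}. Section~\ref{s:further} treats closed $K$-$k$-Schur functions and equivariant $K$-homology, and Section~\ref{s:outlook} lists some questions.

\section{Notation}\label{s:notation}

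Put $n=k+1\ge2$. We identify a set of residues modulo $n$ with its preimage in $\ZZ$.

\subsection{Affine permutations}\label{ss:perm}
The affine symmetric group $W$ consists of the bijections $w:\ZZ\to\ZZ$ with $w(j+n)=w(j)+n$ and $\sum_{j=1}^n(w(j)-j)=0$; see~\cite[Section 8.3]{BB}. We say that the \emph{letter} $j$ stands at the \emph{site} $w(j)$. The \emph{cut} $m$ separates the sites $m$ and $m+1$. Left multiplication by the generator $s_i$ exchanges the two letters next to each cut $m\equiv i$. It raises the length $\ell$ exactly when the left letter was the smaller one. Put
\[
 \inv^+_j(w)=\#\{j'>j: w(j')<w(j)\},\qquad \inv^-_j(w)=\#\{j'<j:w(j')>w(j)\}.
\]
Induction on length gives $\ell(w)=\sum_{j=1}^n\inv^\pm_j(w)$ and $w(j)-j=\inv_j^+(w)-\inv_j^-(w)$.

We regard a pair $(w,v)$ in $W$ as a motion of the letters from $w$ to $v$, and write
\begin{gather*}
 a_m=w^{-1}(m),\qquad b_m=v^{-1}(m),\qquad N=\ell(v)-\ell(w),\\
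 \rho_j=\inv^+_j(v)-\inv^+_j(w),\qquad \sigma_j=\inv^-_j(v)-\inv^-_j(w).
\end{gather*}
The letter $j$ \emph{passes} $j'$ if $w(j)<w(j')$ and $v(j)>v(j')$. The weak order $w\preceq v$ is defined by $\ell(vw^{-1})=N$. Equivalently, letters pass only larger letters~\cite[Proposition 3.1.3]{BB}. In that case $j$ passes $\rho_j$ letters and is passed by $\sigma_j$ letters.

Since $vw^{-1}\in W$, equally many letters cross the cut $m$ in each direction. Call this number $\phi_m$, and call the cut \emph{active} if $\phi_m>0$. As $v(j)-w(j)=\rho_j-\sigma_j$, we have
\begin{equation}\label{e:flux}
 \sum_{m=1}^n\phi_m=\sum_{j=1}^n\max(\rho_j-\sigma_j,0)=N-\sum_{j=1}^n\min(\rho_j,\sigma_j).
\end{equation}
Periodic sets of sites, cuts or letters are always counted modulo $n$. We put $\des(w)=\#\{m:a_m>a_{m+1}\}$.

\subsection{Partitions and cores}\label{ss:cores}
The content of a cell is its column index minus its row index, and its residue is its content modulo $n$. An $n$-core is a partition with no hook of length $n$. We recall some facts from~\cite{LM05}. For each partition $\la$ with $\la_1\le k$ there is a unique $n$-core $\kappa=\core(\la)$ whose $t$-th row has exactly $\la_t$ cells of hook length at most $k$. The $k$-conjugate is defined by $\core(\la^{(k)})=\kappa'$, where the prime denotes transposition.

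An element $w\in W$ is \emph{Grassmannian} if $w(1)<\dots<w(n)$. There is a bijection $\la\mapsto w_\la$ onto the Grassmannian elements, determined by
\begin{equation}\label{e:maya}
 w_\la(\ZZ_{\le0})=\{\kappa_t-t+1:t\ge1\},
\end{equation}
and $\ell(w_\la)=|\la|$. The weak order on $k$-bounded partitions is that of the $w_\la$, and Bruhat order corresponds to containment of cores. The residues of the cells of $\la$ spell a reduced word for $w_\la$, so $\la\subseteq\mu$ implies $\core(\la)\subseteq\core(\mu)$.

Let $(w,v)=(w_\la,w_\mu)$ with $\la\subseteq\mu$. By~\eqref{e:maya}, $\core(\la)$ has a removable corner of content $m$ if and only if $a_{m+1}\le0<a_m$. Also, the number of cells of content $m$ in $\theta$ is
\begin{equation}\label{e:cells}
 \#\{j\le0\text{ crossing the cut $m$ rightwards}\}-\#\{j\le0\text{ crossing it leftwards}\}.
\end{equation}
In a Grassmannian element, the letters of each \emph{block} $\{tn+1,\dots,tn+n\}$ stand in increasing order. So if $j$ stands to the left of $j'$ in such an element, then
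\begin{equation}\label{e:grass}
 j>j'\iff j'+tn\le0<j+tn\ \text{ for some }t\in\ZZ .
\end{equation}

\subsection{The affine $0$-Hecke algebra}\label{ss:hecke}
Let $\A$ be the $\ZZ[\beta]$-algebra with basis $\{T_w\}_{w\in W}$ in which $T_i=T_{s_i}$ acts by
\[
 T_iT_w=\begin{cases}T_{s_iw}&\text{if }\ell(s_iw)>\ell(w),\\ \beta T_w&\text{otherwise.}\end{cases}
\]
For $A\subsetneq\ZZ/n\ZZ$, let $s_A^\dec$ be the product of the $s_i$ with $i\in A$, in which $s_{i+1}$ is written to the left of $s_i$ whenever both occur. Let $s_A^\inc$ be its inverse, and let $T_A^\dec$, $T_A^\inc$ be the corresponding basis elements. For central variables $x_i,y_i$ indexed by residues, define
\[
 \bH(x)=\sum_{A\subsetneq\ZZ/n\ZZ}\Big(\prod_{i\in A}x_i\Big)T_A^\dec,\qquad
 \bE(y)=\sum_{B\subsetneq\ZZ/n\ZZ}\Big(\prod_{i\in B}y_i\Big)T_B^\inc .
\]
We abbreviate $X_i=1+\beta x_i$ and $Y_i=1+\beta y_i$. When all $x_i$ equal $z$ we write $\bH(z)$, and likewise for $\bE$.

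The non-Grassmannian $T_w$ span a left ideal $J$. For $\beta=-1$, identify $\A/J$ with $\Lambda_{(k)}$ by $T_{w_\la}\mapsto g_\la^{(k)}$. The Pieri rule of~\cite{LSS,Morse}, which characterizes the $g_\la^{(k)}$, states that $\bH(z)$ acts on $\A/J$ as multiplication by $1+h_1z+\dots+h_kz^k$. By Newton's identity,
\begin{equation}\label{e:newton}
 \bP(z):=z\bH'(z)\bH(z)^{-1}\quad\text{acts on $\A/J$ as}\quad\sum_{r=1}^kp_rz^r\pmod{z^n}.
\end{equation}
The same holds for $\beta=0$ with $s_\la^{(k)}$ in place of $g_\la^{(k)}$~\cite{LM07,Lam}.

\section{Main result in terms of affine permutations}\label{s:perm}

\subsection{Ribbon pairs}
Suppose that $\phi_m\le1$ for all $m$. At an active cut $m$, let $R_m$ and $L_m$ be the letters that cross it rightwards and leftwards. If both cuts next to a site are active, the letter at that site moves right, moves left, or stays. Hence there are six types of sites.
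\[
\begin{array}{l|l|l|l}
\text{site }m&\text{cut }m-1&\text{cut }m&\text{letters}\\\hline
\text{idle}&\text{inactive}&\text{inactive}&a_m=b_m\\
\text{opening}&\text{inactive}&\text{active}&a_m=R_m,\ b_m=L_m\\
\text{closing}&\text{active}&\text{inactive}&a_m=L_{m-1},\ b_m=R_{m-1}\\
\text{vertical}&\text{active}&\text{active}&a_m=R_m,\ b_m=R_{m-1},\ L_{m-1}=L_m\\
\text{horizontal}&\text{active}&\text{active}&a_m=L_{m-1},\ b_m=L_m,\ R_{m-1}=R_m\\
\text{fixed}&\text{active}&\text{active}&a_m=b_m,\ R_{m-1}=R_m,\ L_{m-1}=L_m
\end{array}
\]
The types depend only on $vw^{-1}$. Let $c$ be the number of opening sites, which equals the number of closing sites. Let $h$ count the vertical and fixed sites, and let $h'$ count the horizontal and fixed sites.

\begin{definition}
We call $(w,v)$ a \emph{ribbon pair} if $w\preceq v$ and $\phi_m\le1$ for all $m$.
\end{definition}

\begin{lemma}\label{lem:pass}
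Suppose that $\phi_m\le1$ for all $m$.
\begin{enumerate}
\item At each active cut, $R_m$ passes $L_m$. At each fixed site, $R_m$ passes $a_m$ and $a_m$ passes $L_m$. There are no other passings. Hence $w\preceq v$ if and only if $R_m<L_m$ at all active cuts and $R_m<a_m<L_m$ at all fixed sites.
\item If $w\preceq v$, then $N=h+h'+c$, $\#\{j:\sigma_j>0\}=N-h$ and $\#\{j:\rho_j>0\}=N-h'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two letters that move in the same direction cross disjoint sets of cuts, so they keep their order. Two letters that move in opposite directions change order exactly when they cross a common cut. A letter that stays changes order exactly with the letters that cross both cuts next to it. This proves (1).

By (1), $\min(\rho_j,\sigma_j)$ is $1$ for letters at fixed sites and $0$ for all others. By~\eqref{e:flux}, $N$ is then the number of active cuts plus the number of fixed sites, which is $h+h'+c$. A letter is passed exactly when it starts at a closing, horizontal or fixed site, so $c+h'$ letters are passed. Similarly, $c+h$ letters pass another.
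\end{proof}

\subsection{The product formula}
For a ribbon pair, put $K_m(j)=X_m^{[b_m>j]}\,Y_m^{[a_m>j]}$ and define $\wt(w,v)=\prod_{m=1}^n\omega_m$, where
\begin{equation}\label{e:weights}
\omega_m=\begin{cases}
K_{m-1}(a_m)&\text{if $m$ is idle},\\
x_mK_{m-1}(a_m)+y_mX_mK_{m-1}(b_m)&\text{if $m$ is opening},\\
1&\text{if $m$ is closing},\\
y_mX_m^{[b_m>a_m]}&\text{if $m$ is vertical},\\
x_mY_m^{[a_m>b_m]}&\text{if $m$ is horizontal},\\
x_my_m&\text{if $m$ is fixed}.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:product}
For every $w\in W$,
\[
 \bH(x)\bE(y)\,T_w=\sum_v\wt(w,v)\,T_v,
\]
summed over all $v$ such that $(w,v)$ is a ribbon pair.
\end{theorem}

We need two lemmas. The first is a multivariate form of the Pieri rules; compare~\cite{Morse,Tak,Brahma}.

\begin{lemma}\label{lem:pieri}
The coefficient of $T_v$ in $\bH(x)T_w$ vanishes unless $v=s_A^\dec w\succeq w$ for some $A$. Its coefficient in $\bE(y)T_w$ vanishes unless $v=s_B^\inc w\succeq w$ for some $B$. In these cases the coefficients are, respectively,
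\[
 \prod_{m\in A}x_m\prod_{m\notin A}X_m^{[b_m>a_{m+1}]}\qquad\text{and}\qquad
 \prod_{m\in B}y_m\prod_{m\notin B}Y_m^{[a_m>b_{m+1}]}.
\]
\end{lemma}

\begin{proof}
Apply the generators of $T_C^\dec$ to $T_w$ one at a time. Each one either raises the length or contributes a factor $\beta$. If $A\subseteq C$ indexes those of the first kind, the result is $\beta^{|C\setminus A|}T_v$ with $v=s_A^\dec w\succeq w$, and $v$ determines $A$.

When $T_m$ with $m\in C\setminus A$ acts, the site $m$ already holds its final letter $b_m$, and the site $m+1$ still holds $a_{m+1}$. So the sets $C$ that lead to $v$ are the proper subsets with $A\subseteq C\subseteq A\cup\{m:b_m>a_{m+1}\}$. Properness is automatic, because $b_m=a_{m+1}$ for $m\in A$, whereas $\sum_{m=1}^n(a_{m+1}-b_m)=n$. Summing over $C$ gives the first formula. For $T_C^\inc$ the two sites hold $a_m$ and $b_{m+1}$, and the argument is the same.
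\end{proof}

A \emph{factorization} of $(w,v)$ is a pair $(A,B)$ of proper subsets of $\ZZ/n\ZZ$ with
\[
 w\preceq s_B^\inc w\preceq s_A^\dec s_B^\inc w=v .
\]

\begin{lemma}\label{lem:factor}
Only ribbon pairs have factorizations. The factorizations of a ribbon pair are obtained by putting the fixed sites in both $A$ and $B$, the horizontal sites in $A$ only, the vertical sites in $B$ only, the idle and closing sites in neither, and each opening site in exactly one of the two sets, chosen freely.
\end{lemma}

\begin{proof}
Let $(A,B)$ be a factorization. In the first step, exactly the cuts $m\in B$ are crossed, each once in each direction, and $a_m$ moves from $m$ to $m+1$. In the second step, exactly the cuts $m\in A$ are crossed, each once in each direction, and $b_m$ moves from $m+1$ to $m$. So the cuts outside $A\cup B$ are inactive.

If $m\in B\setminus A$, then $\phi_m=1$ and $R_m=a_m$. If $m\in A\setminus B$, then $\phi_m=1$ and $L_m=b_m$. If $m\in A\cap B$, then $a_m$ moves to $m+1$ and returns. It passes a larger letter in the first step and is passed by a smaller one in the second. These two letters differ, so again $\phi_m=1$. Hence $(w,v)$ is a ribbon pair. In the three cases the site $m$ is, respectively, opening or vertical, opening or horizontal, and fixed. So $(A,B)$ has the stated form.

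Conversely, let $(A,B)$ have this form. Both sets are proper. This is clear if some cut is inactive. Otherwise some letter moves right and some letter moves left, so there are both vertical and horizontal sites. By Lemma~\ref{lem:pass}, $|A|+|B|=N$, so it suffices to show that $s_A^\dec s_B^\inc=vw^{-1}$.

Let $\pi_A$ fix the integers in $A$ and send every other integer to the next larger integer outside $A$. Then $s_A^\dec(m+1)=\pi_A(m)$, and therefore
\begin{equation}\label{e:pi}
 s_A^\dec s_B^\inc=\pi_A\pi_B^{-1}.
\end{equation}
We follow a site $m$ under $\pi_B^{-1}$ and then $\pi_A$. Note that the site just before an idle or opening site lies in neither set.
\begin{itemize}
\item If $m$ is fixed, then $m\mapsto m\mapsto m$. If $m$ is idle, then $m\mapsto m-1\mapsto m$.
\item If $m$ is opening or vertical, then $a_m$ moves right across horizontal and fixed sites, and stops at the first vertical or closing site $q$. We get $m\mapsto m\mapsto q$ if $m\in B$, and $m\mapsto m-1\mapsto q$ otherwise.
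\item If $m$ is closing or horizontal, then $a_m$ moves left across vertical and fixed sites, and stops at the first horizontal or opening site $q$. We get $m\mapsto q\mapsto q$ if $q\in A$, and $m\mapsto q-1\mapsto q$ otherwise.
\end{itemize}
In each case the result is $v(a_m)=vw^{-1}(m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
By Lemma~\ref{lem:pieri}, the coefficient of $T_v$ is a sum over the factorizations $(A,B)$, so we may assume that $(w,v)$ is a ribbon pair. Let $a'_m$ be the letter at site $m$ of $s_B^\inc w$. The term indexed by $(A,B)$ is
\[
 \prod_{m\in A}x_m\prod_{m\in B}y_m\prod_{m\notin A}X_m^{[b_m>a'_{m+1}]}\prod_{m\notin B}Y_m^{[a_m>a'_{m+1}]}.
\]
We have $a'_{m+1}=a_m$ for $m\in B$, and $a'_{m+1}=b_m$ for $m\in A$. So a vertical, horizontal or fixed index $m$ contributes $\omega_m$. At an opening site $a_m<b_m$, so the contribution is $x_m$ if $m\in A$ and $y_mX_m$ if $m\in B$.

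The remaining indices are the inactive cuts. Such a cut $m-1$ contributes $K_{m-1}(a'_m)$, and we attach this factor to the site $m$, which is idle or opening. Here $a'_m=b_m$ if $m\in B$, and $a'_m=a_m$ otherwise. The factor attached to a site now depends only on the choice made at that site. By Lemma~\ref{lem:factor} these choices are independent, so the sum is $\prod_m\omega_m$.
\end{proof}

\subsection{Power sums}
From now until Section~\ref{ss:equivariant}, all $x_i$ equal $x$ and all $y_i$ equal $y$. Put $x\oplus y=x+y+\beta xy$. For a ribbon pair define
\begin{align*}
 \alpha_m&=[b_m>a_{m+1}],&\gamma_m&=[a_m>b_{m+1}]&&\text{if the cut $m$ is inactive},\\
 \alpha_m&=[R_m>a_{m+1}],&\gamma_m&=[a_m>L_m]&&\text{if the cut $m$ is active}.
\end{align*}
Let $\alpha$ and $\gamma$ be their sums over a period, and put $\delta_m=\gamma_m-\alpha_m$. For an inactive cut put
\begin{equation}\label{e:eps}
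 \eps_m=[a_m>a_{m+1}]-\alpha_m-\gamma_m+[b_m>b_{m+1}].
\end{equation}
Let $i_1+1,\dots,i_c+1$ be the opening sites, and define $\delta$ and $\eps$ by~\eqref{e:stats}. Section~\ref{s:equiv} shows that this notation agrees with that of the introduction.

\begin{proposition}\label{prop:homog}
For a ribbon pair,
\[
 \wt(w,v)=x^{h'}y^hX^\alpha Y^\gamma\prod_{l=1}^c\big(x\oplus y+\eps_{i_l}\beta xy\big).
\]
If $v\neq w$ and no $\eps_{i_l}$ is zero, then $N+c\ge n$.
\end{proposition}

\begin{proof}
Let the cut $m$ be active. By the table and Lemma~\ref{lem:pass}, $R_m>a_{m+1}$ holds exactly when $m+1$ is vertical with $b_{m+1}>a_{m+1}$. Likewise $a_m>L_m$ holds exactly when $m$ is horizontal with $a_m>b_m$. So the vertical, horizontal and fixed sites together contribute $x^{h'}y^h\prod X^{\alpha_m}Y^{\gamma_m}$, the product being over the active cuts.

Let the cut $m$ be inactive, so that $b_m\le a_m$. If $m+1$ is idle, then $\omega_{m+1}=X^{\alpha_m}Y^{\gamma_m}$. If $m+1$ is opening, then $a_{m+1}<b_{m+1}$ and there are six possible orders:
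\[
\begin{array}{l|l|c|r}
\text{order}&\omega_{m+1}&X^{\alpha_m}Y^{\gamma_m}&\eps_m\\\hline
b_m\le a_m<a_{m+1}<b_{m+1}&x+yX&1&0\\
b_m<a_{m+1}<a_m<b_{m+1}&xY+yX&1&1\\
b_m<a_{m+1}<b_{m+1}<a_m&Y(x+yX)&Y&0\\
a_{m+1}<b_m\le a_m<b_{m+1}&X(xY+y)&X&0\\
a_{m+1}<b_m<b_{m+1}<a_m&XY(x+y)&XY&-1\\
a_{m+1}<b_{m+1}<b_m\le a_m&XY(x+yX)&XY&0
\end{array}
\]
In every row $\omega_{m+1}=X^{\alpha_m}Y^{\gamma_m}(x\oplus y+\eps_m\beta xy)$. This proves the formula.

If $\eps_m\ne0$, then $b_m\ne a_m$, so the cut $m-1$ is active. Under the hypothesis of the last assertion, every maximal run of inactive cuts therefore has length one. So there are $n-c$ active cuts, and $n-c\le N$ by~\eqref{e:flux}.
\end{proof}

\begin{theorem}\label{thm:perm}
For every $w\in W$ we have, modulo $z^n$,
\[
 \bP(z)T_w\equiv\des(w)\frac{\beta z}{1+\beta z}\,T_w+
 \sum_v(-1)^h(-\beta)^{c-1}\,\eps\,\frac{z^{N+c-1}}{(1+\beta z)^{h+c+\delta}}\,T_v ,
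\]
summed over the ribbon pairs $(w,v)$ with $1\le N\le k$. All these pairs have $c\geq1$.
\end{theorem}

\begin{proof}
Put $\bar z=-z/(1+\beta z)$ and evaluate at $(x,y)=(z,\bar z)$. Then
\[
 Y=(1+\beta z)^{-1},\qquad x\oplus y=0,\qquad \beta xy=-\beta z^2Y,\qquad
 x^{h'}y^hX^\alpha Y^\gamma=(-1)^hz^{N-c}Y^{h+\delta}.
\]
Thus $\wt(w,w)=(XY)^{\des(w)}$ becomes $1$. For $v\ne w$, Proposition~\ref{prop:homog} shows that $\wt(w,v)$ either vanishes, or is divisible by $z^{N+c}$ with $N+c\ge n$. Hence
\begin{equation}\label{e:inverse}
 \bH(z)\bE(\bar z)\equiv1\pmod{z^n}.
\end{equation}
So the coefficient of $T_v$ in $\bP(z)T_w$ is congruent to the value of $x\,\partial_x\wt(w,v)$ at $(z,\bar z)$ for ribbon pairs, and to $0$ for all other pairs.

For $v=w$ this is the stated diagonal term. If $v\ne w$ and $c=0$, then $N\ge n$ and the value is divisible by $z^N$. Now let $c\ge1$. The operator $x\,\partial_x$ turns the factor $x\oplus y+\eps_{i_l}\beta xy$ into a polynomial with value $zY(1-\eps_{i_l}\beta z)$.

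If some $\eps_{i_l}$ is zero, a term of the product rule survives only if that factor is the one differentiated. The value is then exactly
\begin{equation}\label{e:value}
 (-1)^hz^{N-c}Y^{h+\delta}\cdot zY\cdot(-\beta z^2Y)^{c-1}\,\eps .
\end{equation}
If no $\eps_{i_l}$ is zero, the term in which $x^{h'}y^hX^\alpha Y^\gamma$ is differentiated is divisible by $z^{N+c}$. The other $c$ terms add up to~\eqref{e:value} modulo $z^{N+c}$. This suffices because $N+c\ge n$.

Finally, \eqref{e:value} is the stated coefficient, and it vanishes modulo $z^n$ when $N>k$.
\end{proof}

\begin{remark}\label{rem:nguyen}
In the arXiv version of~\cite{Nguyen}, the noncommutative power sums are built with the coefficients of $\bE$ in the role of the elementary symmetric functions. They are thus the coefficients of $z\bH'(z)\bE(-z)$. For $\beta=-1$, \eqref{e:inverse} shows that the coefficient of $y^2$ in $\bE(y)$ acts as $e_2+e_1$. So those elements differ from $p_r$ in lower degrees; the third one acts as $p_3+h_1^2$. Here $p_r$ always means the ordinary power sum. Proposition~\ref{prop:homog} evaluates the other variant as well, on setting $y=-z$ after differentiating.
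\end{remark}

\section{Equivalence of the two formulations}\label{s:equiv}

In this section $(w,v)=(w_\la,w_\mu)$.

\subsection{Broken $k$-ribbons are ribbon pairs}
Part (1) of the next lemma is the known description of $k$-bounded partitions by inversions (compare~\cite{LM05}). We include a proof to fix conventions.

\begin{lemma}\label{lem:columns}
\begin{enumerate}
\item For $1\le j\le n$, column $j$ of $\la$ has length $\inv_j^-(w)$, and column $j$ of $\la^{(k)}$ has length $\inv^+_{n+1-j}(w)$.
\item If $\la\subseteq\mu$, then $S$ is the set of active cuts.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By~\eqref{e:maya}, the rows of $\core(\la)$ correspond to the elements $q\in w(\ZZ_{\le0})$. The hook lengths in the row of $q$ are the differences $q-q'$ with $q'<q$ and $q'\in w(\ZZ_{>0})$. The set $w(\ZZ_{>0})$ is the union of the progressions $w(j)+n\ZZ_{\ge0}$ for $1\le j\le n$. Such a progression meets the interval $(q-n,q)$ once if $w(j)<q$, and not at all otherwise. So the corresponding part of $\la$ is $\#\{j\in[1,n]:w(j)<q\}$.

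Since $w(1)<\dots<w(n)$, column $j$ of $\la$ has length $\#\{j'\le0:w(j')>w(j)\}=\inv_j^-(w)$. The second claim follows by applying the first to the element $j\mapsto1-w(1-j)$, which is Grassmannian and has the transposed core.

(2) By~\eqref{e:cells}, every cut in $S$ is active. Suppose $m\notin S$, and apply~\eqref{e:cells} to the cut $m-tn$. By periodicity, equally many letters $j\le tn$ cross the cut $m$ in each direction, for every $t$. So each block has equally many letters to the left of this cut in $w$ and in $v$. In both elements these letters form an initial segment of the block. Hence no letter crosses.
\end{proof}

\begin{proposition}\label{prop:equiv}
The inequality of Theorem~\ref{thm:euler} holds. Moreover, $\mu/\la$ is a broken $k$-ribbon if and only if $(w,v)$ is a ribbon pair, and in that case $\height(\mu/\la)=h$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:columns}(1), the containment condition says that all $\rho_j$ and $\sigma_j$ are nonnegative. When it holds,
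\begin{equation}\label{e:heights}
 \height(\mu/\la)=N-\#\{j:\sigma_j>0\},\qquad \height(\mu^{(k)}/\la^{(k)})=N-\#\{j:\rho_j>0\}.
\end{equation}
If $(w,v)$ is a ribbon pair, these heights are $h$ and $h'$, and $h+h'=N-c$, by Lemma~\ref{lem:pass}(2). The two meanings of $c$ agree by Lemma~\ref{lem:columns}(2). So $\mu/\la$ is a broken $k$-ribbon.

Now assume only the containment condition. Exactly $|S|+c$ sites are next to an active cut. A letter that starts at any other site changes order with no letter, so it has $\rho_j=\sigma_j=0$. Using~\eqref{e:flux}, we get
\begin{align*}
 \#\{j:\rho_j>0\}+\#\{j:\sigma_j>0\}
 &=\#\{j:\rho_j+\sigma_j>0\}+\#\{j:\min(\rho_j,\sigma_j)>0\}\\
 &\le|S|+c+\sum_{j=1}^n\min(\rho_j,\sigma_j)\\
 &\le\sum_{m=1}^n\phi_m+c+\sum_{j=1}^n\min(\rho_j,\sigma_j)=N+c .
\end{align*}
By~\eqref{e:heights}, this is the required inequality.

Suppose that equality holds. Then $\phi_m\le1$ for all $m$, and $\rho_j+\sigma_j>0$ for every letter that starts at a non-idle site. We check the criterion of Lemma~\ref{lem:pass}(1).

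If the cut $m$ is active, then $\theta$ has a cell of some content $m'\equiv m$. By~\eqref{e:cells}, $R_{m'}\le0<L_{m'}$, and so $R_m<L_m$ by periodicity. If the site $m$ is fixed, then $j=a_m$ does not move, so $\rho_j=\sigma_j$ and both are positive. The only letters that change order with $j$ are $R_m$ and $L_m$, so $\sigma_j=[R_m<j]-[L_m<j]$. Hence $R_m<j<L_m$. Thus $(w,v)$ is a ribbon pair.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euler}]
It remains to show that, for $w\preceq v$, the shape $\theta$ has no $2\times2$ square if and only if all $\phi_m\le1$. A skew shape contains such a square exactly when two of its cells have the same content. If all $\phi_m\le 1$, this is excluded by~\eqref{e:cells}.

Suppose $\phi_m\ge2$. Let $j$ be the largest letter crossing the cut $m$ rightwards, and $j'$ the smallest letter crossing it leftwards. Then $j$ passes $j'$, so $j<j'$, and $j'$ stands to the left of $j$ in $v$. By~\eqref{e:grass} applied to $v$, we may shift $m$ by a multiple of $n$ so that $j\le0<j'$. Then $\theta$ has $\phi_m\ge2$ cells of content $m$, by~\eqref{e:cells}.
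\end{proof}

\subsection{The statistics agree}

\begin{proposition}\label{prop:stats}
We have $d(\la)=\des(w)$. If $\mu/\la$ is a broken $k$-ribbon, then the numbers $\delta_i$ and $\eps_i$ of the introduction equal those of the ribbon pair $(w,v)$.
\end{proposition}

\begin{proof}
There is a corner of content $m$ if and only if $a_{m+1}\le0<a_m$. By~\eqref{e:grass}, an $i$-corner therefore exists if and only if $a_i>a_{i+1}$. This gives the first claim. By~\eqref{e:cells}, $\theta$ has a cell of content $m$ if and only if the cut $m$ is active and $R_m\le0<L_m$.

Let $i\notin S$ and $m\equiv i$. Then $b_m\le a_m$ and $a_{m+1}\le b_{m+1}$. A corner of content $m$ is covered exactly when $\theta$ has a cell of content $m-1$, that is, when $b_m\le0$. It is flanked exactly when $\theta$ has a cell of content $m+1$, that is, when $b_{m+1}>0$. In $w$, the letters $a_m,b_m$ stand to the left of the cut $m$, and $a_{m+1},b_{m+1}$ stand to its right. So~\eqref{e:grass} gives
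\begin{align*}
 [\text{some $i$-corner is not covered}]&=[b_i>a_{i+1}]=\alpha_i,\\
 [\text{some $i$-corner is not flanked}]&=[a_i>b_{i+1}]=\gamma_i,\\
 [\text{some $i$-corner is neither}]&=[b_i>b_{i+1}].
\end{align*}
Substituting these in the definitions of the introduction gives $\delta_i=\gamma_i-\alpha_i$ and~\eqref{e:eps}.

Let $i\in S$ and $m\equiv i$. Then $m$ is larger than the contents of all cells of residue $i$ in $\theta$ exactly when $R_m>0$. It is smaller than all of them exactly when $L_m\le0$. The table of site types and Lemma~\ref{lem:pass} give $R_m\le a_m$ and $a_{m+1}\le L_m$. So the $i$-corners of the first kind correspond to the $m\equiv i$ with $a_{m+1}\le0<R_m$, and those of the second kind to the $m\equiv i$ with $L_m\le0<a_m$. By~\eqref{e:grass}, they exist exactly when $\alpha_i=1$ and $\gamma_i=1$, respectively. Hence $\delta_i=\gamma_i-\alpha_i$.
\end{proof}

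\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\beta=-1$ and $w=w_\la$ in Theorem~\ref{thm:perm}, reduce modulo $J$, and use~\eqref{e:newton}. The coefficient of $z^r$ in $z^{N+c-1}(1-z)^{-(h+c+\delta)}$ is $\binom{r-N+h+\delta}{r-N-c+1}$, which vanishes for $N>r$. Propositions~\ref{prop:equiv} and~\ref{prop:stats} identify the index set and the statistics.
\end{proof}

\section{Two further rules}\label{s:further}

\subsection{Closed $K$-$k$-Schur functions}
The structure sheaves of Schubert varieties are represented by the sums
\[
 \tilde g_\la^{(k)}=\sum_{\core(\nu)\subseteq\core(\la)}g_\nu^{(k)}
\]
studied in~\cite{Tak,IIN}. A Murnaghan--Nakayama rule for them is among the directions proposed in~\cite{Nguyen}. Let $w_\circ$ be the longest element of $\langle s_1,\dots,s_k\rangle$.

\begin{theorem}\label{thm:closed}
Let $1\le r\le k$, and let $d^+(\la)$ be the number of distinct residues of addable corners of $\core(\la)$. Then
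\[
 p_r\,\tilde g^{(k)}_\la=-d^+(\la)\,\tilde g^{(k)}_\la+\sum_\mu(-1)^{\height(\mu/\la)+c-1}\,\tilde\eps\,
 \binom{r-c-\height(\mu/\la)-\tilde\delta}{r-N-c+1}\,\tilde g^{(k)}_\mu .
\]
Here $\mu/\la$ runs over the broken $k$-ribbons with $1\le N\le r$, and $\tilde\eps,\tilde\delta$ are the statistics $\eps,\delta$ of the ribbon pair $(w_\la w_\circ,w_\mu w_\circ)$.
\end{theorem}

\begin{proof}
Let $\beta=-1$. The elements $D_i=1+T_i$ satisfy the relations of $\A$ with $\beta=1$, and $D_w=\sum_{u\le w}T_u$ in Bruhat order (see, for example,~\cite[Section 2]{Brahma}). A Grassmannian element lies below $w_\la w_\circ$ exactly when it lies below $w_\la$. So $D_{w_\la w_\circ}$ maps to $\tilde g_\la^{(k)}$ in $\A/J$.

If $w_\la w_\circ\preceq v$, then $v$ is the longest element of its coset, so $v=w_\mu w_\circ$ for some $\mu$. Passing from $(w_\la,w_\mu)$ to $(w_\la w_\circ,w_\mu w_\circ)$ changes neither $vw^{-1}$ nor $N$. So one is a ribbon pair exactly when the other is, with the same $h$ and $c$. Since $w_\circ$ reverses the order of the letters in each block, $\des(w_\la w_\circ)=n-d^+(\la)$.

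Let $\bH_D$ and $\bP_D$ be formed from the $D_i$, and put $\zeta=z/(1-z)$. Expanding $T_i=D_i-1$ gives
\[
 \bH(z)=\sum_{C\subsetneq\ZZ/n\ZZ}z^{|C|}\big((1-z)^{n-|C|}-(-z)^{n-|C|}\big)D_C^\dec
 \equiv(1-z)^n\,\bH_D(\zeta)\pmod{z^n}.
\]
Therefore $\bP(z)\equiv(\bP_D(\zeta)-nz)/(1-z)$. Apply Theorem~\ref{thm:perm} with $\beta=1$, noting that $1+\zeta=(1-z)^{-1}$. The diagonal coefficient of $\bP(z)D_{w_\la w_\circ}$ is $-d^+(\la)z/(1-z)$. The coefficient of $D_{w_\mu w_\circ}$ is
\[
 (-1)^{h+c-1}\,\tilde\eps\,z^{N+c-1}(1-z)^{-(N-h-\tilde\delta)}.
\]
Now extract the coefficient of $z^r$.
\end{proof}

\subsection{Equivariant $K$-homology}\label{ss:equivariant}
Let $\mathcal R=\ZZ[t_1^{\pm1},\dots,t_n^{\pm1}]/(t_1\cdots t_n-1)$, with indices modulo $n$, and let $W$ act by $w(t_m)=t_{w(m)}$. In the localized twisted group algebra, the elements $T_i=(1-t_i/t_{i+1})^{-1}(s_i-1)$ satisfy the relations of $\A$ with $\beta=-1$. They give the affine $K$-nilHecke ring $\mathbb K=\bigoplus_w\mathcal R\,T_w$.

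Lam, Schilling and Shimozono~\cite[Section 5]{LSS} proved that the torus-equivariant $K$-homology ring of the affine Grassmannian of $SL_n$ is isomorphic to the centralizer $\mathbb L$ of $\mathcal R$ in $\mathbb K$. The Schubert classes correspond to an $\mathcal R$-basis $\{\xi_\la\}$ of $\mathbb L$ with $\xi_\la\in T_{w_\la}+\mathcal RJ$. For $i\not\equiv j$, the coroot translation $\tau_{ij}:m\mapsto m+n[m\equiv i]-n[m\equiv j]$ lies in $\mathbb L$ and is the class of a torus fixed point.

\begin{theorem}\label{thm:equivariant}
For every $k$-bounded $\la$,
\[
 \tau_{ij}\,\xi_\la=\sum_\mu\wt(w_\la,w_\mu)\,\xi_\mu ,
\]
where $\mu/\la$ runs over all broken $k$-ribbons, including the empty one, and the weights~\eqref{e:weights} are evaluated at $\beta=-1$, $x_m=1-t_m/t_i$ and $y_m=1-t_j/t_m$.
\end{theorem}

\begin{proof}
By~\eqref{e:pi}, $\tau_{ij}=(s_{i+k}\cdots s_{i+1})(s_{j+1}\cdots s_{j+k})$. Expand this word from left to right, using
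\[
 us_m=u+\big(1-t_{u(m)}/t_{u(m+1)}\big)\,uT_m\qquad(u\in W).
\]
The scalar produced by $s_m$ is $x_m$ in the first bracket and $y_m$ in the second. Hence $\tau_{ij}$ has the same coefficients in the basis $\{T_u\}$ as
\[
 (1+x_{i+k}T_{i+k})\cdots(1+x_{i+1}T_{i+1})\,(1+y_{j+1}T_{j+1})\cdots(1+y_{j+k}T_{j+k}),
\]
computed with central scalars. Since $x_i=y_j=0$, this product is $\bH(x)\bE(y)$.

The element $\tau_{ij}$ commutes with $\mathcal R$, and $J$ is a left ideal of $\A$. So $\tau_{ij}\xi_\la\equiv\tau_{ij}T_{w_\la}$ modulo $\mathcal RJ$. The coefficient of $\xi_\mu$ in an element of $\mathbb L$ is its coefficient of $T_{w_\mu}$. Now apply Theorem~\ref{thm:product} and Proposition~\ref{prop:equiv}.
\end{proof}

Equivariant Pieri rules are due to Lam and Shimozono~\cite{LS} in homology and to Brahma~\cite{Brahma} in $K$-homology. Brahma expands the translations $\tau_{in}$ in the basis $\{T_u\}$, which corresponds to the case $w=\mathrm{id}$ of Theorem~\ref{thm:product}. His equivariant structure constants are then finite sums over $u$. For the translation classes, Theorem~\ref{thm:equivariant} evaluates the corresponding sums as products.

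\section{Outlook}\label{s:outlook}

Konvalinka~\cite{Kon} has conjectured descriptions of $k$-ribbons by residue tables. We have not proved these, but Lemma~\ref{lem:pass} and Proposition~\ref{prop:equiv} reduce the recognition of a $k$-ribbon to comparisons of letters, which may be a useful first step.

All our results concern $k$-Schur functions at $t=1$ and the group $SL_n$. We do not know a version of Theorem~\ref{thm:product} that keeps track of the grading parameter $t$, or one for the other classical groups.

\end{document}
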